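# Extremizing Without Outcomes: The Weighted Average of Reliable Forecasts Is Inadmissible

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted average of reliable forecasts is under-confident. The known corrections, however, are not guaranteed to beat it when no outcomes are available and the forecasters' information overlap is unknown. This paper shows that, in the Gaussian partial information model, the average can be improved from the forecasts alone, under every information structure and for any number of forecasters. Given a bound on the prior uncertainty, one prediction problem is enough. Without any prior knowledge, three problems are necessary and sufficient. For three or more problems, all admissible rules that treat the problems separately are determined. No measure of central tendency is among them, unless it copies a single forecaster. The improvement extends to non-Gaussian forecasts under moment conditions, and some such restriction is shown to be necessary. Finally, an aggregator can always beat the average and still converge to the optimal aggregator.

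## 1. INTRODUCTION

A decision-maker who sends a questionnaire to a panel of experts must usually combine the answers long before any outcome is observed. The experts have no track record, and it is not known how much information they share. The customary response is to average the forecasts.

This response is known to be imperfect. A non-trivial weighted average of reliable probability forecasts is unreliable and under-confident (Dawid et al., 1995; Ranjan and Gneiting, 2010). Satopää and Ungar (2015) extend this to real-valued forecasts, and Satopää (2017) to other measures of central tendency. Kim et al. (2001) and Crowe (2010) trace the same defect in consensus forecasts to the overweighting of common information. The remedy is to *extremize*, that is, to move the average away from the prior mean. Satopää and Ungar (2015) estimate the amount of extremization from known outcomes. They close by asking whether extremizing can be guaranteed to help, and what should be done without outcomes, possibly with only one prediction problem.

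Later work has approached these questions in three ways. The first is to fit a model to the forecasts. Satopää et al. (2015) observe that reliability identifies the optimal Gaussian aggregator from the covariance matrix of the forecasts, and they estimate this matrix. Related methods use a prior on the information overlap (Ernst et al., 2016), an analysis of variance (Satopää, 2021), or the skewness of the forecasts (Powell et al., 2024). The second way is to elicit additional reports (Palley and Soll, 2019). The third is to optimize a worst case (Arieli et al., 2018). For instance, Neyman and Roughgarden (2022) derive a fixed extremization factor for substitutable signals, and Guo et al. (2026) attain a max-min benchmark asymptotically from forecasts alone. Tang and Zhang (2026) construct reliable aggregates when the experts' reporting rules are known.

These results show that the average is not optimal, but they do not give a rule that is always better. A fixed factor loses to the average when the experts know nearly the same things, and the error in an estimated covariance matrix can outweigh the gain. The question of *admissibility* has therefore remained open, to the best of our knowledge: is there one aggregator, using only the forecasts, that beats the average under every information structure?

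The first contribution of this paper answers this question in the Gaussian partial information model. If the mean squared error of some prior guess can be bounded, a closed-form aggregator beats the average on a single problem. If nothing is known about the prior, the average is inadmissible if and only if there are at least three problems. The improving rule has the form of the James and Stein (1961) estimator with the sign reversed.

The second contribution is a complete classification. With three or more problems, a rule applied to each problem separately is admissible exactly when it is linear and its coefficients satisfy a polygon condition. This excludes the median, trimmed means and all non-trivial weighted averages.

The third contribution concerns the reach of these results. The average can be beaten under moment conditions that allow probability forecasts, but not under reliability alone. In the Gaussian model, beating the average at every sample size is compatible with convergence to the optimal aggregator.

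Section 2 sets up the model. Section 3 constructs the improving aggregators, and Section 4 gives the classification. Section 5 treats non-Gaussian forecasts and large numbers of problems. Section 6 contains a numerical illustration, and Section 7 concludes. All proofs are in the Appendix.

## 2. FORECASTS AND ADMISSIBILITY

### 2.1 Disagreement and Under-Confidence

Suppose that $N\ge2$ forecasters report $\mathbf X=(X_1,\dots,X_N)'$ for a square-integrable outcome $Y$. The forecasts are *reliable*: $\mathbb E(Y\mid X_j)=X_j$. Let $\Sigma=\operatorname{Cov}(\mathbf X)$ and $\delta=\operatorname{diag}(\Sigma)$, the vector of variances. Reliability implies $\mathbb EX_j=\mathbb EY$ and $\operatorname{Cov}(Y,X_j)=\delta_j$.

Fix weights $w_j\ge0$ that sum to one, at least two of which are positive. Denote the weighted average and the disagreement around it by
$$T=\sum_jw_jX_j,\qquad s^2=\sum_jw_j(X_j-T)^2,$$
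and let $V=\operatorname{Var}(T)$ and $D=\mathbb Es^2$. Then
$$\operatorname{Cov}(Y-T,\,T)=w'\delta-V=D .$$
Hence multiplying the deviation of $T$ from the prior mean by $\alpha$ lowers the expected quadratic loss by
$$2(\alpha-1)D-(\alpha-1)^2V. \tag{1}$$
The best factor is $\alpha=1+D/V$, and it gains $D^2/V$. Neither quantity involves the outcome. On the other hand, every fixed $\alpha\ne1$ does harm when $D/V$ is small.

### 2.2 The Gaussian Model

Now consider $K$ independent problems $(Y_k,\mathbf X_k)$. In the *Gaussian model* these are Gaussian vectors with a common covariance matrix. All coordinates of the $k$th vector have mean $\mu_k$, and
$$\operatorname{Cov}(\mathbf X_k)=\Sigma,\qquad\operatorname{Cov}(Y_k,\mathbf X_k)=\operatorname{diag}(\Sigma).$$
The *information structure* $\Sigma$ is an arbitrary unknown positive definite matrix. The model of Satopää and Ungar (2015) is the case $\mu_k=0$ and $\operatorname{Var}(Y_k)=1$. With zero means, the optimal or *revealed* aggregator is
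$$\mathcal X_k''=\mathbb E(Y_k\mid\mathbf X_k)=\delta'\Sigma^{-1}\mathbf X_k .$$

An *aggregator* is a measurable function $\mathcal X=(\mathcal X_1,\dots,\mathcal X_K)'$ of the $NK$ forecasts. It never sees an outcome. Its *risk* is
$$R(\mathcal X)=\frac1K\sum_k\mathbb E(Y_k-\mathcal X_k)^2,$$
and its *gain* is $G(\mathcal X)=R(\mathbf T)-R(\mathcal X)$, where $\mathbf T=(T_1,\dots,T_K)'$.

**Definition 2.1. Admissibility.** One aggregator *dominates* another if its risk is no larger for all values of the unknown parameters and smaller for some. An aggregator is *admissible* if no aggregator dominates it.

In the Gaussian model $D>0$. The part of $D$ that cannot be predicted from the average is
$$\eta=\sum_jw_j\operatorname{Var}(X_j\mid T).$$
It satisfies $0<\eta\le D$. If the forecasters are exchangeable and equally weighted, then $\eta=D$ and $G(\mathcal X'')=D^2/V$.

## 3. EXTREMIZING WITHOUT OUTCOMES

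### 3.1 One Problem

**Theorem 3.1.** *Consider the Gaussian model with $K=1$. Let $\nu$ and $\sigma>0$ be any numbers such that $\mathbb E(Y-\nu)^2\le\sigma^2$, and define*
$$\mathcal X^\dagger=T+\frac1{45\sigma^2}\sum_{j=1}^Nw_j(X_j-T)^2\,(T+2X_j-3\nu).$$
*Then, under every information structure,*
$$G(\mathcal X^\dagger)\ge\frac{D^2}{15\sigma^2}>0.$$

In the model of Satopää and Ungar (2015) one can take $\nu=0$ and $\sigma=1$. The guarantee has the best possible order in $D$ and $\sigma$. Indeed, under an exchangeable structure no aggregator gains more than $D^2/V$ over the simple average, and $V$ can be arbitrarily close to $\sigma^2$.

The correction is a multiple of
$$(T-\nu)s^2+\tfrac23\sum_jw_j(X_j-T)^3 .$$
The first term extremizes in proportion to the disagreement. The second moves the aggregate towards the longer tail of the forecasts, and it cannot be dropped. For example, let $X_j=C+P_j$ and $Y=C+P_1+P_2$ with independent standard Gaussian terms, and let $w=(0.1,0.9)$. Then $\mathbb E[(Y-T)Ts^2]=-0.0828$, so adding any positive multiple of $Ts^2$ increases the risk.

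### 3.2 Three Problems

Suppose next that nothing is known about the means or the scale of the outcomes. Choose any vector of guesses $\nu\in\mathbb R^K$, and let $\mathbf X_{j\cdot}\in\mathbb R^K$ collect the forecasts of forecaster $j$. Regress each forecaster on the average, and pool the residual sums of squares:
$$S=\sum_jw_j\min_{b\in\mathbb R}\big\|\mathbf X_{j\cdot}-\nu-b(\mathbf T-\nu)\big\|^2 .$$
Define
$$\mathcal X^\ddagger=\nu+\left(1+\frac{K-2}{K+1}\,\frac S{\|\mathbf T-\nu\|^2}\right)(\mathbf T-\nu). \tag{2}$$

**Theorem 3.2.** *The following holds in the Gaussian model, for all $N\ge2$ and all weights as above.*

i) ***Three problems suffice.*** *If $K\ge3$, then for every $\Sigma$, every $\mu=(\mu_1,\dots,\mu_K)'$ and every $\nu$,*
$$G(\mathcal X^\ddagger)\ge\frac{(K-1)(K-2)}{K(K+1)}\cdot\frac{D_*\,\eta}{V+\|\mu-\nu\|^2/(K-2)}>0 .$$
*Here $D_*=D$, except that $D_*=\eta$ when $K=3$ and $\nu\ne\mu$.*

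ii) ***Two do not.*** *If $K\le2$, the weighted average is admissible when the means are known to be zero and the scale is unrestricted. It is also admissible when $\operatorname{Var}(Y_k)=1$ is known and the means are unrestricted.*

The bound does not deteriorate with $N$, so the panel may be far larger than the questionnaire. Suppose that the forecasters are exchangeable and equally weighted, and that $\nu=\mu$. Then (2) closes at least the fraction $(K-1)(K-2)/(K(K+1))$ of the entire gap between the average and the revealed aggregator. This is $65\%$ for ten problems and $96\%$ for a hundred.

Poor guesses reduce the gain but never make it negative. Since item i) holds for every $\mu$, it also holds conditionally on public information. The publicly known component of the outcomes may thus be non-Gaussian and serially dependent.

The resemblance to shrinkage has a simple explanation. Let $X_j=C+P_j$ and $Y=C+\sum_jP_j$, where $C$ is shared and the $P_j$ are private. Then
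$$Y=\sum_jX_j-(N-1)C,$$
so aggregating amounts to estimating $C$. The proof of item ii) shows that, for suitable private variances, the weighted average corresponds to the least squares estimate of $C$. Because $C$ enters with a negative sign, shrinking this estimate extremizes the aggregate.

## 4. ADMISSIBLE AGGREGATORS

Most aggregators in use apply a fixed function to each problem separately. The next theorem decides the admissibility of all of them.

**Theorem 4.1.** *Consider the Gaussian model with zero means and $K\ge3$. Let $\mathcal X_k=f(\mathbf X_k)$ for a measurable $f:\mathbb R^N\to\mathbb R$. The following are equivalent.*

i) *$\mathcal X$ is admissible.*

ii) *$f$ is almost everywhere equal to the revealed aggregator of some information structure.*

iii) *$f(x)=\beta'x$ almost everywhere, and either $\beta'x$ is one forecast or the sum of two different forecasts, or*
$$2\max_{0\le j\le N}|\beta_j|<\sum_{j=0}^N|\beta_j|,\qquad\text{where }\beta_0=2-\sum_{j=1}^N\beta_j. \tag{3}$$

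The theorem and its proof are unchanged under the normalization $\operatorname{Var}(Y_k)=1$, because rescaling $\Sigma$ does not change the revealed aggregator.

Condition (3) says that $|\beta_0|,\dots,|\beta_N|$ are the side lengths of a polygon that is not flat. For a weighted average, $\beta_0=1=\sum_{j\ge1}|\beta_j|$ and the polygon collapses. Call $f$ a *measure of central tendency* if $\min_jx_j\le f(x)\le\max_jx_j$ for all $x$.

**Corollary 4.2.** *The following holds in the setting of Theorem 4.1.*

i) *A measure of central tendency is inadmissible unless it almost everywhere equals one fixed forecast. If $f(x+a\mathbf 1)=f(x)+a$ for all $x$ and $a$, this remains true when the means are unknown.*

ii) *The rule $f(x)=\alpha N^{-1}\sum_jx_j$ is admissible if and only if $\alpha>1$.*

Thus, among multiples of the simple average, admissibility and extremization are the same property.

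## 5. GENERAL FORECASTS AND MANY PROBLEMS

### 5.1 Non-Gaussian Forecasts

In this subsection the problems are independent and identically distributed, the forecasts are reliable, and the known prior mean is subtracted so that $\mathbb EY=0$. Estimating the best factor in (1) from the other problems gives
$$\mathcal X_k^\circ=\left(1+\frac{\sum_{l\ne k}s_l^2}{\sum_{l\ne k}T_l^2}\right)T_k .$$

**Theorem 5.1.**

i) ***Moment conditions.*** *Suppose that $D,V>0$ and that $\mathbb E(s^2/D)^2$, $\mathbb E(T^2/V)^2$ and $\mathbb E(T^2/V)^{-1/4}$ are at most $L$. There is a constant $C_L$, depending only on $L$, such that for $K\ge18$,*
$$G(\mathcal X^\circ)\ge\left(1-\frac{C_L}K\right)\frac{D^2}V .$$

ii) ***One problem.*** *Let $Y=\sum_iZ_i$ and $X_j=\sum_{i\in B_j}Z_i$, where the finitely many $Z_i$ are independent and centered, with finite non-negative fourth cumulants. Suppose that $\mathbb EY^2\le\sigma^2$, and that $\mathbb E\ell^6\le L(\mathbb E\ell^2)^3$ for all linear combinations $\ell$ of the forecasts. Then $\mathcal X^\dagger$, with $\nu=0$ and with $45$ replaced by $3L$, gains at least $D^2/(L\sigma^2)$.*

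iii) ***Reliability is not enough.*** *Let the weights be equal and $K$ arbitrary. If an aggregator has non-negative gain under all finitely supported distributions with reliable forecasts and mean zero, then it is the simple average.*

Item i) assumes nothing about the outcome beyond reliability and a finite variance. In particular, it applies to probability forecasts of binary events, where truncating the result to $[0,1]$ only lowers the loss further.

Log-concave forecast distributions satisfy the conditions of item i) with a universal $L$. This is because a standardized log-concave variable has a density bounded by one and a universally bounded fourth moment (Lovász and Vempala, 2007). A universal number of problems then suffices to beat the average, however many forecasters there are.

### 5.2 Approaching the Revealed Aggregator

Extremizing cannot repair badly chosen weights. The last result shows that the weights can be learned as well, without giving up the guarantee.

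**Theorem 5.2.** *Consider the Gaussian model with zero means, and fix $N$ and $w$. For each $K\ge3$ there is an aggregator $\mathcal X$ such that the following holds for every $\Sigma$, with a constant $C_\Sigma$ that does not depend on $K$.*

i) ***Dominance and efficiency.*** *$G(\mathcal X)>0$ and $R(\mathcal X)-R(\mathcal X'')\le C_\Sigma/K$.*

ii) ***Marginal consistency.*** *$\mathbb E\mathcal X_k=\mathbb EY_k$.*

iii) ***Approximate reliability.*** *$\mathbb E[\mathbb E(Y_k\mid\mathcal X_k)-\mathcal X_k]^2\le C_\Sigma/K$.*

iv) ***Variance expansion.*** *Unless $\mathcal X''$ coincides with one of the forecasts, $\operatorname{Var}(\mathcal X_k)>\max_j\delta_j$ for all large $K$.*

Items ii) to iv) correspond to the three properties of optimal aggregation listed by Satopää and Ungar (2015).

## 6. NUMERICAL ILLUSTRATION

Satopää and Ungar (2015) study five forecasters with $\delta_j=0.1+0.02j$ and $\operatorname{Var}(Y)=1$. The covariances between forecasters are either all $0$ (no overlap) or all $0.12$ (high overlap). With equal weights, $(V,D,\eta)$ equals $(0.032,\,0.128,\,0.127)$ in the first case and $(0.128,\,0.032,\,0.03175)$ in the second. Table 1 is computed from these values and $\Sigma$, without simulation.

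**Table 1.** Risks. The entries for $\mathcal X^\ddagger$ are the upper bounds from Theorem 3.2 with $\nu=\mu$.

| Scenario | Simple average | Best weighted average | $\mathcal X^\ddagger$, $K=3$ | $K=10$ | $K=100$ | $\mathcal X''$ |
|---|---|---|---|---|---|---|
| No overlap | 0.712 | 0.696 | 0.628 | 0.380 | 0.225 | 0.200 |
| High overlap | 0.808 | 0.774 | 0.807 | 0.803 | 0.801 | 0.680 |

Without overlap, three unresolved problems are enough to beat the weighted average whose weights are chosen with full knowledge of $\Sigma$. With high overlap there is little to gain from extremizing, and (2) still does no harm. Most of the remaining gap then requires different weights, as in Theorem 5.2. The one-problem guarantee of Theorem 3.1 is much smaller, about $0.001$ in the first scenario.

## 7. SUMMARY AND DISCUSSION

This paper showed that the under-confidence of the weighted average can be exploited without outcomes and without knowing the information structure. In the Gaussian model this takes one problem if the prior uncertainty is bounded, and exactly three otherwise. With three problems, every measure of central tendency that does not copy a single forecaster is inadmissible. Theorem 5.1 shows both that Gaussianity can be relaxed and that some distributional restriction must remain.

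The results assume reliable forecasters and quadratic loss. Those involving several problems also assume a stable information structure. The new aggregators are not claimed to be admissible themselves, or exactly reliable. It remains open whether three problems suffice when each has its own unrestricted information structure, and whether Theorem 3.1 has an analogue for probability forecasts.

## A. APPENDIX

### A.1 Proof of Theorem 3.1

Translate so that $\nu=0$. Let $r_j=X_j-T$, which has mean zero, and let
$$F=\sum_jw_jr_j^2\,\frac{T+2X_j}3=Ts^2+\frac23\sum_jw_jr_j^3 .$$
Then $\mathcal X^\dagger=T+F/(15\sigma^2)$. Put
$$\gamma_j=\operatorname{Cov}(Y-T,X_j)=\delta_j-\operatorname{Cov}(T,X_j)=\mathbb E(X_jr_j),$$
so that $\sum_jw_j\gamma_j=D$. Writing $\partial_j$ for the derivative in $X_j$,
$$\partial_jT=w_j,\qquad\partial_js^2=2w_jr_j,\qquad\partial_j\sum_iw_ir_i^3=3w_j(r_j^2-s^2).$$
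Hence $\partial_jF=w_j(2X_jr_j-s^2)$. Since $Y-T$ is centered, Gaussian integration by parts (Stein, 1981) gives
$$\mathbb E[(Y-T)F]=\sum_j\gamma_j\,\mathbb E\partial_jF=2\sum_jw_j\gamma_j^2-D^2\ge D^2, \tag{4}$$
where the last step is Jensen's inequality.

Every Gaussian variable $\ell$, centered or not, satisfies $\mathbb E\ell^6\le15(\mathbb E\ell^2)^3$. The variable $y_j=(T+2X_j)/3$ is a convex combination of forecasts, and $\mathbb EX_i^2\le\mathbb EY^2\le\sigma^2$ for all $i$. So $\mathbb Ey_j^2\le\sigma^2$. By the inequalities of Minkowski and Hölder,
$$\|F\|_{L^2}\le\sum_jw_j\|r_j\|_{L^6}^2\|y_j\|_{L^6}\le\sqrt{15}\,D\sigma. \tag{5}$$
Therefore
$$G(\mathcal X^\dagger)\ge\frac{2D^2}{15\sigma^2}-\frac{15D^2\sigma^2}{(15\sigma^2)^2}=\frac{D^2}{15\sigma^2}.\qquad\square$$

### A.2 Improving a Linear Aggregator

Theorems 3.2 and 4.1 share the following lemma. From here on $\mathbf X$ is the $K\times N$ matrix with rows $\mathbf X_k'$, and $\mathbf Y=(Y_1,\dots,Y_K)'$.

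Let $\beta,u\in\mathbb R^N$, with $u\ne0$, be such that the quadratic form
$$Q(x)=\sum_ju_jx_j(x_j-\beta'x)=x'Ax$$
is non-negative, where $A$ is symmetric. Let $Z=\mathbf Xu$, let $P$ be the orthogonal projection onto $Z^\perp\subset\mathbb R^K$, and let $S=\operatorname{tr}(A\mathbf X'P\mathbf X)$. Put
$$V=u'\Sigma u,\quad b=\Sigma u/V,\quad\Omega=\Sigma-Vbb',$$
$$B=Q(b),\quad\eta=\operatorname{tr}(A\Omega),\quad D=VB+\eta .$$
For $\beta=u=w$ we have $Q(x)=\sum_jw_j(x_j-w'x)^2$. In that case $S$, $V$, $\eta$ and $D$ agree with their earlier definitions, with $\nu=0$.

**Lemma A.1.** *Let $K\ge3$, and suppose that $\mu=0$ or $\beta=u=w$. Let $h=cSZ/\|Z\|^2$ with $c=(K-2)/(K+1)$. Then*
$$\mathbb E\|\mathbf Y-\mathbf X\beta\|^2-\mathbb E\|\mathbf Y-\mathbf X\beta-h\|^2\ge\frac{(K-1)(K-2)^2}{K+1}\cdot\frac{D_*\,\eta}{(K-2)V+\|\mu\|^2},$$
*where $D_*=D$, except that $D_*=\eta$ when $K=3$ and $\mu\ne0$.*

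*Proof.* In both cases $Z\sim\mathcal N(\mu,VI_K)$ and $\mathbf Y-\mathbf X\beta$ is centered. Also,
$$\operatorname{Cov}(Y_k-\beta'\mathbf X_k,Z_k)=u'(\delta-\Sigma\beta)=\operatorname{tr}(A\Sigma)=D .$$
Regression on $Z$ therefore gives
$$\mathbf X=\mu\mathbf 1'+(Z-\mu)b'+E,\qquad\mathbf Y-\mathbf X\beta=\frac DV(Z-\mu)+\zeta .$$
The rows of $(E,\zeta)$ are independent, identically distributed, centered Gaussian and independent of $Z$. The rows of $E$ have covariance $\Omega$. For a random variable $W$, write $\langle W\rangle=\mathbb E(W/\|Z\|^2)$.

*Step 1: conditional moments.* We have $P\mathbf X=P\mu(\mathbf 1-b)'+PE$. Let $U=\|P\mu\|^2$. Either $U=0$, or $\beta=u=w$ and $Q(\mathbf 1-b)=B$.

Given $Z$, choose an orthonormal basis of $Z^\perp$ whose first vector is parallel to $P\mu$. Then $S=\sum_{i=1}^{K-1}Q(g_i)$ for independent Gaussian vectors $g_i$ with covariance $\Omega$. The first has mean $\sqrt U(\mathbf 1-b)$, and the others have mean zero. For $g\sim\mathcal N(m,\Omega)$,
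$$\mathbb EQ(g)=Q(m)+\eta,$$
$$\operatorname{Var}Q(g)=2\operatorname{tr}\{(A\Omega)^2\}+4m'A\Omega Am\le2\eta^2+4Q(m)\eta .$$
The inequality holds because $A^{1/2}\Omega A^{1/2}$ is positive semidefinite with trace $\eta$. Consequently,
$$\mathbb E(S\mid Z)=BU+(K-1)\eta,$$
$$\mathbb E(S^2\mid Z)\le B^2U^2+2(K+1)BU\eta+(K^2-1)\eta^2. \tag{6}$$
Since $U\le\|\mu\|^2$ and $K\ge3$, the vector $h$ is square-integrable.

*Step 2: the cross term.* Given $Z$, the variable $Z'\zeta$ is centered and independent of $PE$, hence of $S$. The function $g(z)=\mathbb E(S\mid Z=z)/\|z\|^2$ is homogeneous of degree $-2$ and bounded on the unit sphere. Integration by parts along rays from the origin gives
$$\mathbb E[(Z-\mu)'Z\,g(Z)]=V(K-2)\,\mathbb Eg(Z),$$
with no boundary term because $K\ge3$. Thus the left side in the lemma equals
$$2c(K-2)D\langle S\rangle-c^2\langle S^2\rangle. \tag{7}$$

*Step 3: the quadratic term.* If $\mu=0$, then $U=0$, and (6) gives $\langle S^2\rangle\le(K+1)\eta\langle S\rangle$.

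Otherwise, let $J$ be Poisson with mean $a=\|\mu\|^2/(2V)$, and let $M=K+2J$. Apply the Poisson representation of the non-central chi-squared distribution to the component of $Z$ along $\mu$. Given $J$, the variables $\|Z\|^2/V$ and $U/\|\mu\|^2$ are then independent, with distributions $\chi^2_M$ and $\operatorname{Beta}(\frac{K-1}2,\frac12+J)$. Using $a\,\mathbb E\phi(J)=\mathbb E[J\phi(J-1)]$, we obtain
$$V\langle1\rangle=\mathbb E\frac1{M-2},$$
$$\langle U\rangle=2a(K-1)\,\mathbb E\frac1{M(M-2)}=(K-1)\,\mathbb E\frac{2J}{(M-2)(M-4)},$$
$$\langle U^2\rangle=4a^2V(K^2-1)\,\mathbb E\frac1{(M+2)M(M-2)}=2aV(K^2-1)\,\mathbb E\frac{2J}{M(M-2)(M-4)}.$$
Terms with the factor $2J$ are read as zero when $J=0$. For $J\ge1$ we have $2J/(M-4)\le\theta$, where $\theta=1$ if $K\ge4$ and $\theta=2$ if $K=3$. Hence
$$\langle U\rangle\le\theta(K-1)V\langle1\rangle,\qquad\langle U^2\rangle\le\theta(K+1)V\langle U\rangle .$$
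In (6), apply the second bound to the first term and the first bound to half of the middle term. This yields
$$\langle S^2\rangle\le(K+1)(\theta VB+\eta)\{B\langle U\rangle+(K-1)\eta\langle1\rangle\}=(K+1)(\theta VB+\eta)\langle S\rangle .$$

*Step 4: conclusion.* In every case $\langle S^2\rangle\le(K+1)(2D-D_*)\langle S\rangle$. So (7) is at least $(K-2)^2D_*\langle S\rangle/(K+1)$. Finally, $\langle S\rangle\ge(K-1)\eta\langle1\rangle$, and Jensen's inequality applied to the formula for $V\langle1\rangle$ gives $\langle1\rangle\ge1/\{(K-2)V+\|\mu\|^2\}$. $\square$

### A.3 Proof of Theorem 3.2

i) Subtract $\nu_k$ from the outcome and the forecasts of problem $k$. Apply Lemma A.1 with $\beta=u=w$, and divide by $K$.

ii) The argument follows the method of Blyth (1951) and Brown (1971). It suffices to treat $K=2$, since a rule for one problem can be applied separately to each of two.

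Let $a_j=(1-w_j)/(N-1)$. These numbers are positive and sum to one. In each problem, take independent $P_j\sim\mathcal N(0,1/a_j)$ and $C\sim\mathcal N(0,\tau-1)$ with $\tau>1$. Let $X_j=C+P_j$ and $Y=C+\sum_jP_j$. This is a Gaussian model with zero means.

The variable $Z=\sum_ja_jX_j$ has distribution $\mathcal N(0,\tau)$. The differences $X_j-Z$ are independent of $(C,Z)$, and their joint distribution does not depend on $\tau$. Furthermore, $Y-T=(N-1)(Z-C)$, so the conditional mean of $Y-T$ given the forecasts is $(N-1)Z/\tau$.

Collect the two problems in $Z\in\mathbb R^2$, and suppose that $\mathbf T+h$ has non-negative gain for all $\tau$. Then
$$\mathbb E_\tau\|h\|^2\le2(N-1)\,\mathbb E_\tau(Z'h)/\tau. \tag{8}$$
The function $H(z)=\mathbb E(h\mid Z=z)/(N-1)$ does not depend on $\tau$. By Jensen's inequality,
$$\mathbb E_\tau\|H\|^2\le2\,\mathbb E_\tau(Z'H)/\tau,$$
and the Cauchy–Schwarz inequality then gives $\mathbb E_\tau\|H\|^2\le8/\tau$.

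Integrate the last display against $\tau^{-\epsilon}d\tau$ on $(1,\infty)$, where $0<\epsilon<1$. With $y=\|z\|^2/2$ and $M_i=\int_0^1\lambda^{\epsilon-1+i}e^{-\lambda y}d\lambda$, the result is
$$\int\|H\|^2M_0\,dz\le2\int\|H\|\,\|z\|\,M_1\,dz .$$
The left side is finite by the bound $8/\tau$. Restricting the integral for $M_0$ to $\lambda\le1/(1+y)$, and using $1\le e^{1-\lambda}$ in $M_1$, gives
$$M_0\ge\frac{(1+y)^{-\epsilon}}{e\epsilon},\qquad M_1\le e\,(1+y)^{-1-\epsilon}.$$
By the Cauchy–Schwarz inequality,
$$\int\|H\|^2M_0\,dz\le4\int\frac{\|z\|^2M_1^2}{M_0}\,dz\le16\pi e^3\epsilon\int_0^\infty\frac{y\,dy}{(1+y)^{2+\epsilon}}\le16\pi e^3 .$$
Therefore $\int\|H\|^2(1+y)^{-1}dz\le16\pi e^4\epsilon$ for all $\epsilon$, and so $H=0$ almost everywhere. Then (8) gives $h=0$ almost everywhere. The aggregator thus has the same risk as $\mathbf T$ under every parameter value and does not dominate it.

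For the second claim, rescale the construction so that $\sum_j\operatorname{Var}(P_j)=1$. Given the values $C_k$, it is a Gaussian model with means $\mu_k=C_k$ and $\operatorname{Var}(Y_k)=1$. Non-negative gain for all $\mu$ implies non-negative gain after averaging over the $C_k$, and the same conclusion follows. $\square$

### A.4 Proof of Theorem 4.1

*ii) implies i).* Under the structure in question, $\mathcal X$ is the almost surely unique minimizer of the risk. An aggregator that is at least as good agrees with it almost everywhere, and hence has the same risk under every structure.

*i) implies ii).* We first show that $f$ is linear. An admissible $\mathcal X$ has finite risk under some $\Sigma_0$. Average it over the Haar distribution on the $K\times K$ orthogonal matrices:
$$\widetilde{\mathcal X}(\mathbf X)=\int O'\mathcal X(O\mathbf X)\,dO .$$
This is defined for almost every $\mathbf X$. Under every $\Sigma$, the pair $(O\mathbf Y,O\mathbf X)$ has the same distribution as $(\mathbf Y,\mathbf X)$. So $R(\widetilde{\mathcal X})\le R(\mathcal X)$ by convexity. Under $\Sigma_0$ the difference equals $K^{-1}\mathbb E\|\mathcal X-\widetilde{\mathcal X}\|^2$.

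Admissibility forces $\mathcal X=\widetilde{\mathcal X}$ almost everywhere. Hence, for every $O$, we have $\mathcal X(O\mathbf X)=O\mathcal X(\mathbf X)$ almost everywhere. A rotation of the first two problems by $45$ degrees gives
$$f\!\left(\frac{\mathbf X_1+\mathbf X_2}{\sqrt2}\right)=\frac{f(\mathbf X_1)+f(\mathbf X_2)}{\sqrt2}\quad\text{almost surely.}$$
Taking expectations under $\Sigma_0$ shows that $\mathbb Ef=0$. Now condition on $\mathbf X_1$, and expand $f$ in the Hermite polynomials of $\mathcal N(0,\Sigma_0)$. By Mehler's formula, the component $f_n$ of degree $n\ge1$ satisfies $2^{-n/2}f_n=2^{-1/2}f_n$. Thus $f(x)=\beta'x$ almost everywhere.

Suppose that ii) fails. Then the kernel of the linear map $\Sigma\mapsto\operatorname{diag}(\Sigma)-\Sigma\beta$ on symmetric matrices misses the open cone of positive definite matrices. By the separating hyperplane theorem, some positive semidefinite $A\ne0$ is orthogonal to this kernel. Consequently, there is a $u\ne0$ such that
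$$\operatorname{tr}(A\Sigma)=u'\{\operatorname{diag}(\Sigma)-\Sigma\beta\}\quad\text{for all symmetric }\Sigma .$$
Taking $\Sigma=xx'$ shows that $x'Ax$ is the form $Q$ of Section A.2. There are two cases.

- If $Q$ does not vanish identically on $u^\perp$, then $\eta>0$ for every positive definite $\Sigma$, because $\Omega$ has range $u^\perp$. Lemma A.1 then gives a dominating aggregator.
- Otherwise $Q(x)=q(u'x)^2$ for some $q>0$, and so $D=qV$. Replacing $\beta$ by $\beta+qu$ lowers the risk by $q^2V>0$ for every $\Sigma$.

Both cases contradict i).

*ii) is equivalent to iii).* Write $\Sigma$ as the Gram matrix of a basis $x_1,\dots,x_N$ of $\mathbb R^N$, and let $z=\sum_j\beta_jx_j$. The equation $\Sigma\beta=\operatorname{diag}(\Sigma)$ says that $\|x_j-z/2\|=\|z/2\|$ for all $j$. In particular $z\ne0$, and we may rescale so that $\|z\|=2$. Then $v_0=-z/2$ and $v_j=x_j-z/2$ are unit vectors that span $\mathbb R^N$ and satisfy
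$$\sum_{j=0}^N\beta_jv_j=0. \tag{9}$$
Conversely, given such vectors, put $x_j=v_j-v_0$. Then (9) gives $\sum_{j\ge1}\beta_jx_j=-2v_0$. Hence the $x_j$ form a basis, and their Gram matrix satisfies the equation.

It remains to decide when spanning unit vectors satisfying (9) exist. Closely related criteria are known for correlation matrices (Delorme and Poljak, 1993; Saunderson et al., 2012). Let $m$ be the number of non-zero $\beta_j$, $0\le j\le N$. Vectors with zero coefficients can be placed in new orthogonal directions. So the requirement is a closed polygon that has the $m$ non-zero lengths $|\beta_j|$ as sides and spans $m-1$ dimensions.

This is impossible for $m=1$. For $m=2$ it holds exactly when the two lengths are equal. As the coefficients sum to $2$, both are then $1$, which gives the two special cases in iii).

For $m\ge3$, condition (3) is necessary, because equality in the triangle inequality makes all sides collinear. Sufficiency follows by induction from the triangle. Let $m\ge4$, and pick two lengths $a$ and $a'$. Let $t$ be the sum and $t_{\max}$ the largest of the other lengths. By (3), the non-empty intervals
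$$(|a-a'|,\ a+a')\qquad\text{and}\qquad(2t_{\max}-t,\ t)$$
intersect. Replace $a$ and $a'$ by a length in the intersection. The resulting $m-1$ lengths satisfy the strict polygon inequality. Build their polygon, and replace the new side by the two other sides of a triangle that uses one more dimension. $\square$

### A.5 Proof of Corollary 4.2

i) A linear measure of central tendency has non-negative coefficients that sum to one. It therefore violates (3), and the first claim follows from Theorem 4.1.

Now let the means be unknown, and let $f$ commute with translations. If $f$ is linear, apply Theorem 3.2. If not, note that the risk of $\mathcal X$ is finite and does not depend on $\mu$. The risk of $O'\mathcal X(O\mathbf X)$ at $\mu$ equals that of $\mathcal X$ at $O\mu$. So $\widetilde{\mathcal X}$ from Section A.4 is at least as good as $\mathcal X$ for all $(\mu,\Sigma)$, and it is strictly better at $\mu=0$.

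ii) Here $\beta_0=2-\alpha$. If $\alpha\le1$, then $|\beta_0|\ge\sum_{j\ge1}|\beta_j|$ and neither special case applies. If $\alpha>1$, then (3) holds unless $N=\alpha=2$. In that case $f$ is the sum of two forecasts. $\square$

### A.6 Proof of Theorem 5.1

i) Let $n=K-1$, and label the other problems $1,\dots,n$. Put $A_l=s_l^2/D$ and $B_l=T_l^2/V$, with averages $\bar A$ and $\bar B$. The estimated factor is independent of the problem to which it is applied, so (1) gives
$$G(\mathcal X^\circ)=\frac{D^2}V\left\{1-\mathbb E(\bar A/\bar B-1)^2\right\}.$$
The event $\bar B\ge1/2$ contributes at most $4\,\mathbb E(\bar A-\bar B)^2\le8L/n$ to the expectation.

Let $B'$ be the average of $B_2,\dots,B_n$, so that $\bar B\ge3B'/4$. We use $(\bar A/\bar B-1)^2\le1+\bar A^2/\bar B^2$ and $\bar A^2\le n^{-1}\sum_lA_l^2$. By symmetry, the independence of $A_1$ and $B'$, and the Cauchy–Schwarz inequality, the event $\bar B<1/2$ contributes at most
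$$p+\tfrac{16}9L\,\{p\,\mathbb E(B')^{-4}\}^{1/2},\qquad\text{where }p=\mathbb P(B'<2/3).$$
The bound $\mathbb Ee^{-\lambda B_l}\le e^{-\lambda+\lambda^2L/2}$, with $\lambda=1/(3L)$, gives $p\le e^{-(n-1)/(18L)}$. Since $n-1\ge16$, the arithmetic-geometric mean inequality and Jensen's inequality give
$$\mathbb E(B')^{-4}\le\big\{\mathbb EB_1^{-4/(n-1)}\big\}^{n-1}\le\big\{\mathbb EB_1^{-1/4}\big\}^{16}\le L^{16}.$$
The sum of the two contributions is therefore at most $C_L/K$.

ii) Use the notation of Section A.1, where $F$ is a cubic form in the forecasts. Let $\kappa_i$ be the fourth cumulant of $Z_i$. Let $\xi_i\in\{0,1\}^N$ indicate the forecasters who observe $Z_i$, and let $a_i=w'\xi_i$. The moment-cumulant formula shows that $\mathbb E[(Y-T)F]$ equals its Gaussian value (4) plus
$$\sum_i\kappa_i(1-a_i)F(\xi_i)=\frac13\sum_i\kappa_i\,a_i(1-a_i)^2(2-a_i)\ge0 .$$
Inequality (5) holds with $L$ in place of $15$, and the proof ends as before.

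iii) Let $\mathbf T+h$ be such an aggregator. Fix a finite set $\mathcal A=-\mathcal A\subset\mathbb R$ with at least two points. We show that $h=0$ whenever all forecasts lie in $\mathcal A$.

*A family of distributions.* Let $\Gamma$ be the group acting on $\mathcal A^N$ that is generated by the permutations of the coordinates and by $x\mapsto-x$. Let $\mathcal H$ be the space of odd, permutation-invariant functions on $\mathcal A^N$. Let $\mathcal H_0\subset\mathcal H$ consist of the functions $\sum_jg(x_j)$ with $g$ odd. The function $g$ is determined by the values on the diagonal.

Take any $\Gamma$-invariant distribution $\pi$ with full support on $\mathcal A^N$. Let $y_0\in\mathcal H_0$ represent, in $L^2(\pi)$, the linear functional
$$\sum_jg(x_j)\mapsto\mathbb E\sum_jX_jg(X_j).$$
Let the outcome be $y_0+y_1$, evaluated at the forecasts, for any $y_1\in\mathcal H$ orthogonal to $\mathcal H_0$. Then $\mathbb E[(Y-X_j)g(X_j)]=0$ for odd $g$ by construction and symmetry, and for even $g$ by the sign change. The forecasts are therefore reliable, and the mean is zero.

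*Symmetrization.* Average $h$ over the permutations of the problems and over $\Gamma$ acting on each problem, where a sign change also changes the sign of that problem's aggregate. Call the result $\bar h$. Under the above distributions,
$$G(\mathbf T+h)=G(\mathbf T+\bar h)-K^{-1}\mathbb E\|h-\bar h\|^2 .$$
It thus suffices to prove that $\bar h=0$. Write $\bar h_k=\phi(\mathbf X_k;\mathcal O)$, where $\mathcal O$ is the multiset of $\Gamma$-orbits of the other problems and each $\phi(\cdot\,;o)$ lies in $\mathcal H$. By assumption,
$$2\,\mathbb E[(Y-T)\phi]-\mathbb E\phi^2\ge0. \tag{10}$$

*Additivity.* Since $y_1$ can be rescaled freely, (10) forces $\mathbb E\phi(\cdot\,;\mathcal O)\in\mathcal H_0$ for every $\pi$. This expectation is a homogeneous polynomial in the orbit probabilities, and its coefficients are positive multiples of the $\phi(\cdot\,;o)$. Hence $\phi(x;o)=\sum_jg(x_j;o)$ for every $o$. By reliability, (10) becomes
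$$2\,\mathbb E\sum_j(X_j-T)\,g(X_j;\mathcal O)\ge\mathbb E\phi^2 .$$

*Rare disagreement.* Suppose that $g\ne0$. Let $i$ be the least number of non-unanimous problems in an $o$ with $g(\cdot\,;o)\ne0$. Let $\pi$ spread mass $1-p$ uniformly over the unanimous forecast vectors, and mass $p$ uniformly over the others.

The left side above is $O(p^{i+1})$, because a non-zero term needs disagreement in the current problem and in at least $i$ others. The right side is at least a positive multiple of $p^i$, because $\phi(a\mathbf 1;o)=Ng(a;o)$. This is a contradiction for small $p$. $\square$

### A.7 Proof of Theorem 5.2

For $K$ below a threshold that depends only on $N$ and $w$, use (2) with $\nu=0$. It has positive gain, and it has mean zero because it is odd. These finitely many values of $K$ are absorbed into $C_\Sigma$.

For larger $K$, let $n=\lfloor(K-1)/2\rfloor$. For problem $k$, choose two disjoint sets of $n$ other problems. Let $\hat\Sigma_1$ and $\hat\Sigma_2$ be their sample second-moment matrices, and let $\operatorname{cond}$ denote the ratio of the largest to the smallest eigenvalue. With a constant $\epsilon>0$ chosen below, define
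$$\hat\alpha=\frac{w'\operatorname{diag}(\hat\Sigma_1)}{w'\hat\Sigma_1w},\qquad\hat\beta=\hat\Sigma_1^{-1}\operatorname{diag}(\hat\Sigma_1),\qquad\omega=\min\left\{1,\frac{\epsilon n}{\operatorname{cond}(\hat\Sigma_2)^4}\right\},$$
$$\mathcal X_k=(1-\omega)\,\hat\alpha T_k+\omega\,\hat\beta'\mathbf X_k .$$
The coefficients are independent of problem $k$, which gives item ii).

Let $\rho_0$, $\rho_1$ and $\rho_2$ be the mean squared distances of $T_k$, $\hat\alpha T_k$ and $\hat\beta'\mathbf X_k$ from $\mathcal X_k''$. These are the excess risks of the three rules. Put $\Delta=D^2/V$. The factor $\hat\alpha$ is that of Theorem 5.1 i), whose conditions hold for Gaussian forecasts with $L=3$. So $\rho_1\le\rho_0-\Delta/2$ once $n$ exceeds an absolute constant.

Below, the constants $C_i$ depend only on $N$ and $w$. Let $\lambda$ be the largest eigenvalue of $\Sigma$, and let $\kappa=\operatorname{cond}(\Sigma)$. The matrices $W_i=\Sigma^{-1/2}\hat\Sigma_i\Sigma^{-1/2}$ are standard Wishart matrices divided by $n$. The eighth moments of $\|W_i\|$ and $\|W_i^{-1}\|$ are bounded uniformly over all large $n$. For the inverse, this follows by splitting the sample into blocks of a fixed large size, and using Jensen's inequality and the finiteness of inverse Wishart moments.

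Let $\beta=\Sigma^{-1}\delta$ and $z=\operatorname{diag}(\hat\Sigma_1)-\hat\Sigma_1\beta$. The $j$th entry of $z$ is an average of $n$ independent copies of the centered variable $X_j(X_j-\mathcal X'')$. Its two factors are Gaussian, with variances at most $\lambda$ and $\operatorname{Var}(\mathcal X'')\le N\lambda\kappa$. Thus $(\mathbb E\|z\|^4)^{1/2}\le C_1\lambda^2\kappa/n$. Since $\Sigma^{1/2}(\hat\beta-\beta)=W_1^{-1}\Sigma^{-1/2}z$, the Cauchy–Schwarz inequality gives $\rho_2\le C_2\lambda\kappa^2/n$.

Moreover, $V\le\lambda$ and $D\ge(1-\|w\|^2)\lambda/\kappa$. Therefore
$$\rho_2\le C_3\,\Delta\,\kappa^4/n .$$
The inequality $\operatorname{cond}(\hat\Sigma_2)\ge\kappa/\operatorname{cond}(W_2)$ shows that $p=\mathbb E\omega\le C_4\,\epsilon n/\kappa^4$. Take $\epsilon=1/(4C_3C_4)$, so that $p\rho_2\le\Delta/4$ for every $\Sigma$. By convexity and the independence of $\omega$,
$$\mathbb E(\mathcal X_k-\mathcal X_k'')^2\le(1-p)\rho_1+p\rho_2\le\rho_0-\Delta/4 .$$
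Hence $G(\mathcal X)\ge\Delta/4>0$. For fixed $\Sigma$, Markov's inequality gives
$$1-p\le\mathbb P\{\kappa^4\operatorname{cond}(W_2)^4>\epsilon n\}=O(1/n).$$
Consequently $(1-p)\rho_1+p\rho_2=O(1/K)$, which completes item i).

Item iii) follows from
$$\mathbb E(Y_k\mid\mathcal X_k)-\mathcal X_k=\mathbb E(\mathcal X_k''-\mathcal X_k\mid\mathcal X_k)$$
and Jensen's inequality. For item iv), the $L^2$ bound implies that $\operatorname{Var}(\mathcal X_k)\to\operatorname{Var}(\mathcal X'')$. Finally, $\operatorname{Var}(\mathcal X'')-\delta_j=\mathbb E(\mathcal X''-X_j)^2$, which is positive for every $j$ unless $\mathcal X''$ is one of the forecasts. $\square$
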